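\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\Hp[1]{H^{\phi,#1}_{p}}
\newcommand\HH[1]{\mathbb{H}^{\phi,#1}_{q,p}(T)}
\newcommand\Hsol{\mathbb{H}^{\alpha,\phi,\gamma+2}_{q,p}(T)}

\begin{document}

\title[A short proof of an $L_q(L_p)$-estimate]
{A short proof of the $L_q(L_p)$-estimate for diffusion equations with
space-time nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal $L_q(L_p)$-regularity theorem of Kim,
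Park and Ryu for
$$
\partial_t^\alpha u=\phi(\Delta)u+f,\qquad u(0,\cdot)=u_0,
$$
where $\alpha\in(0,1)$ and $\phi$ is a Bernstein function. The map
$f\mapsto\phi(\Delta)u$ is written as an average of products $UPV$. Here $P$
is the Riesz projection in time, and at each fixed time $U$ and $V$ are
Mikhlin multipliers in space. No kernel estimates, square functions or
$R$-bounds are used, and the estimate holds for every Bernstein function with
a constant independent of $\phi$. The assertion on Besov initial data is
recovered for $\alpha q>1$. We show that it is false for $\alpha q\le1$, and we
describe the admissible initial data for all $\alpha$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

Equations that are nonlocal in both time and space model particles which rest
for long periods and also make long jumps. The Caputo derivative accounts for
the first effect, and the generator $\phi(\Delta)$ of a subordinate Brownian
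motion for the second. This article concerns the model problem
\begin{equation}\label{eq}
\partial_t^\alpha u=\phi(\Delta)u+f\quad\text{in }(0,T)\times\bR^d,
\qquad u(0,\cdot)=u_0,
\end{equation}
where $\alpha\in(0,1)$ and $\phi$ is a Bernstein function.

Under a lower scaling condition on $\phi$, the main theorem of Kim, Park and
Ryu \cite[Theorem 2.8]{KPR} asserts that \eqref{eq} is uniquely solvable in a
scale of Sobolev spaces for all $p,q\in(1,\infty)$. At smoothness level zero
its estimate reads
\begin{equation}\label{intro}
\big\||\partial_t^\alpha u|+|u|+|\phi(\Delta)u|\big\|_{L_q((0,T);L_p)}
\le N\Big(\|f\|_{L_q((0,T);L_p)}
+\|u_0\|_{B^{\phi,2-2/(\alpha q)}_{p,q}}\Big).
\end{equation}
Their proof passes through pointwise bounds for the derivatives of the
fundamental solution, a BMO estimate, interpolation and Calder\'on--Zygmund
theory.

Our purpose is to replace this chain by a direct argument. We prove the
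theorem as stated when $\alpha q>1$, and for all $\alpha,q$ when $u_0=0$.
\emph{In the remaining case, $\alpha q\le1$ with general Besov data, the
theorem is false.} We prove this as well, and we give a necessary and
sufficient condition on $u_0$ that is valid for all parameters. The scaling
condition is needed only to compare this condition with the Besov norm.

The idea is as follows. Put $A=-\phi(\Delta)$, and let $P$ be the projection
onto positive time frequencies. If $u_0=0$, the map $f\mapsto Au$ has symbol
$\lambda/((i\tau)^\alpha+\lambda)$, where $\lambda=\phi(|\xi|^2)$. By the
fundamental theorem of calculus it is an average of staircase operators
$\sum_je^{i\tau_jt}Pe^{-i\tau_jt}g(2^{-j}A)$. If $j$ runs through a residue
class modulo $3$ and $\zeta$ is a suitable cutoff, such a sum factors:
\begin{equation}\label{idea}
\sum_je^{i\tau_jt}Pe^{-i\tau_jt}g(2^{-j}A)
=\Big(\sum_je^{i\tau_jt}g(2^{-j}A)\Big)\,P\,
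\Big(\sum_ke^{-i\tau_kt}\zeta(2^{-k}A)\Big).
\end{equation}
For each fixed $t$ the exponentials are constants of modulus one, so the outer
factors are Mikhlin multipliers in $x$, uniformly in $t$. This gives the
estimate for all $p$ and $q$ at once. Apart from textbook facts on function
spaces, we quote three classical results: the scalar Mikhlin theorem, the
boundedness of the Hilbert transform on $L_q(\bR;L_p)$, and an integral formula
for the Mittag-Leffler function.

We now compare with earlier work. Kernel estimates also underlie the
anisotropic extension \cite{CKPS} and the weighted extension \cite{YZ} of
\cite{KPR}. Dong and Liu \cite{DL} and Dong and Ryu \cite{DR} treat
time-dependent stable-like operators without a fundamental solution, by level
set and mean oscillation arguments. The closest approach to ours is the
operator-theoretic one of Pr\"uss \cite{Pr} and Zacher \cite{Z}. The case
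$u_0=0$ can be deduced from the operator sum theorems of Dore--Venni \cite{DV}
and Kalton--Weis \cite{KW}, or from the multiplier theorems of Lizorkin
\cite{Li} and Weis \cite{W}. These theorems also rest on the Hilbert transform,
but they add a further layer: imaginary powers, Littlewood--Paley inequalities
or $R$-boundedness. Our contribution is that \eqref{idea} removes this layer.

Several ingredients are classical. Writing a multiplier of bounded variation as
an average of modulated Riesz projections is a step in the usual proof of the
Marcinkiewicz theorem. Applying Mikhlin's theorem to dyadic sums with
unimodular coefficients is a step in the usual proof of the Littlewood--Paley
inequality. We use the time modulations themselves as these coefficients. The
role of the threshold $\alpha q=1$ for initial traces is also known; see
\cite{Z,KimWoo,CLSW,CKPS}. For $\alpha q>1$ our norm for initial data is the
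standard resolvent norm of a real interpolation space. We obtain the trace
bound from Hardy's inequality, as do Kim and Woo \cite{KimWoo}, and the
summation in Lemma \ref{besov} follows the pattern of
\cite[Theorem 5.3]{KPR}.

Section 2 contains the definitions and the results. Section 3 collects
multiplier bounds and the solution formula. The key estimate is proved in
Section 4, initial data are treated in Section 5, and Section 6 completes the
proofs.

Throughout, $L_p=L_p(\bR^d)$, $H^s_p$ is the classical Bessel potential space,
$\cS$ is the Schwartz class, and $\hat v$ is the Fourier transform in $x$.
Powers of complex numbers are principal values. The letter $N$ denotes
constants that may change at each occurrence, and $\sim$ means a two-sided
bound with such constants. Unless a shorter list is displayed, $N$ may depend
on $\alpha,d,\phi,p,q,\gamma,T$. Statements in \cite{KPR} are quoted from the
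arXiv version of December 2020.

\section{Main results}

Fix $\alpha\in(0,1)$, $p,q\in(1,\infty)$, $\gamma\in\bR$ and $T\in(0,\infty)$.
For $\beta>0$ let
$$
I^\beta g(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}g(s)\,ds .
$$
Then $I^\beta I^{\beta'}=I^{\beta+\beta'}$, and the norm of $I^\beta$ on
$L_q((0,T))$ is at most $T^\beta/\Gamma(\beta+1)$. The Caputo derivative is
$\partial_t^\alpha u=\frac{d}{dt}I^{1-\alpha}(u-u(0))$. Since
$I^\alpha I^{1-\alpha}=I^1$, for continuous $u$ and $g$ we have
\begin{equation}\label{caputo}
\partial_t^\alpha u=g\quad\Longleftrightarrow\quad u=u(0)+I^\alpha g .
\end{equation}

By a Bernstein function we mean a function, not identically zero, of the form
$$
\phi(r)=br+\int_{(0,\infty)}(1-e^{-rs})\,\mu(ds),\qquad
b\ge0,\quad\int_{(0,\infty)}(1\wedge s)\,\mu(ds)<\infty,
$$
with $\mu$ a positive measure. Concavity and the inequality
$y^ke^{-y}\le k!\,(1-e^{-y})$, for $y>0$ and $k\ge1$, give the well-known
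bounds
\begin{equation}\label{phi}
1\le\frac{\phi(R)}{\phi(r)}\le\frac Rr\quad(0<r<R),\qquad
r^k|\phi^{(k)}(r)|\le k!\,\phi(r).
\end{equation}
Set $a(\xi)=\phi(|\xi|^2)$. For a function $h$ on $(0,\infty)$, let $h(A)$ be
the Fourier multiplier with symbol $h(a(\xi))$. In particular
$\phi(\Delta)=-A$. The following hypothesis of \cite{KPR} is in force only
where we say so.

\begin{assumption}\label{ass}
For some $c>0$ and $\delta_0\in(0,1]$, we have
$\phi(R)/\phi(r)\ge c(R/r)^{\delta_0}$ whenever $0<r<R$.
\end{assumption}

We use the function spaces of \cite{KPR}. For $s\in\bR$ let
$$
\Hp s=(1+A)^{-s/2}L_p,\quad \|v\|_s=\|(1+A)^{s/2}v\|_{L_p},\quad
\HH s=L_q((0,T);\Hp s).
$$
Let $\Psi_j\in\cS$, $j\ge0$, be the usual dyadic resolution of the identity.
Thus $\sum_j\hat\Psi_j=1$, $\sup_j\|\Psi_j\|_{L_1}<\infty$, and $\hat\Psi_j$ is
supported in $\Omega_j$, where $\Omega_0=\{|\xi|\le2\}$ and
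$\Omega_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. The space
$B^{\phi,s}_{p,q}$ is the closure of $\cS$ in the norm
$$
\|v\|_{B^{\phi,s}_{p,q}}
=\Big(\sum_{j\ge0}a_j^{sq/2}\|\Psi_j*v\|_{L_p}^q\Big)^{1/q},
\qquad a_j=1+\phi(4^j).
$$
This is equivalent to the norm in \cite{KPR}, because $a_j\sim\phi(4^j)$.
Finally, $C^{\alpha,\infty}_p$ consists of the functions $u$ such that
$D_x^ku$ and $\partial_t^\alpha D_x^ku$ belong to $C([0,T];L_p)$ for all
$k\ge0$.

\begin{definition}\label{def}
A sequence $u_n\in C_p^{\alpha,\infty}$ is a \emph{defining sequence} of $u$ if
$u_n\to u$ in $\HH{\gamma+2}$ and $\partial_t^\alpha u_n$ converges in
$\HH\gamma$. The latter limit is denoted by $\partial^\alpha_tu$. We then write
$u\in\Hsol$ and
$$
\|u\|_{\Hsol}=\|u\|_{\HH{\gamma+2}}+\|\partial_t^\alpha u\|_{\HH\gamma}.
$$
We call $u$ a \emph{solution} of \eqref{eq} if it has a defining sequence with
$\partial_t^\alpha u_n\to\phi(\Delta)u+f$ in $\HH\gamma$ and $u_n(0)\to u_0$
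in $\cS'$.
\end{definition}

The equation and the initial condition refer to the same sequence. This matters
when $\alpha q<1$, because $u$ alone then does not determine
$\partial_t^\alpha u$; see \cite[Section 2]{KimWoo}. In \cite{KPR}, $u_n(0)$ is
required to converge in a Besov norm. Our weaker requirement strengthens the
uniqueness and nonexistence statements below, and the stronger convergence is
included in the existence statements.

Put $R_t=(1+t^\alpha A)^{-1}$, and let $X$ be the set of $v\in\Hp\gamma$ with
$$
\|v\|_X=\Big(\int_0^T\|R_tv\|_{\gamma+2}^q\,dt\Big)^{1/q}<\infty .
$$

\begin{theorem}\label{main}
Let $\phi$ be any Bernstein function and let $f\in\HH\gamma$. Problem
\eqref{eq} has a solution $u\in\Hsol$ if and only if $u_0\in X$. The solution
is unique, and
\begin{equation}\label{est}
\|u\|_{\Hsol}\le N\big(\|f\|_{\HH\gamma}+\|u_0\|_X\big).
\end{equation}
If $u_0=0$, the defining sequence can be chosen with $u_n(0)=0$, and
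\begin{equation}\label{est0}
\|\phi(\Delta)u\|_{\HH\gamma}\le N_0\|f\|_{\HH\gamma},
\end{equation}
where $N_0=N_0(\alpha,d,p,q)$ does not depend on $T$, $\gamma$ or $\phi$.
\end{theorem}

\begin{theorem}\label{mainB}
Let Assumption \ref{ass} hold, and put
$B=B^{\phi,\gamma+2-2/(\alpha q)}_{p,q}$.

(i) Let $\alpha q>1$. For all $u_0\in B$ and $f\in\HH\gamma$, problem
\eqref{eq} has a unique solution $u\in\Hsol$. It has a defining sequence with
$u_n(0)\to u_0$ in $B$, and
$$
\|u\|_{\Hsol}\le N\big(\|f\|_{\HH\gamma}+\|u_0\|_B\big).
$$

(ii) Let $\alpha q\le1$. There is $u_0\in B$ which is not the initial value of
any element of $\Hsol$. For this $u_0$, problem \eqref{eq} has no solution,
whatever $f$ is.
\end{theorem}

\begin{remark}
Theorem 2.8 of \cite{KPR} consists of \eqref{est0}, with a constant independent
of $T$, and of assertion (i) without the restriction $\alpha q>1$. The
discrepancy comes from \cite[Lemma 5.2]{KPR}. That lemma would force the
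Mittag-Leffler function to satisfy $E_\alpha(-r)=O(r^{-1/\alpha})$ as
$r\to\infty$, whereas $rE_\alpha(-r)\to1/\Gamma(1-\alpha)$. When $\alpha q<1$,
the correct space of initial data is simply $X=\Hp\gamma$; see
Lemma \ref{spaces}.
\end{remark}

\section{Estimates of Fourier multipliers}

We use Mikhlin's theorem \cite[Theorem 6.2.7]{G} in the following form. If
$M\in C^d(\bR^d\setminus\{0\})$ and $|\xi|^{|\beta|}|D^\beta M(\xi)|\le K$ for
all multi-indices with $|\beta|\le d$, then $M$ is a Fourier multiplier on
$L_p$ of norm at most $N(d,p)K$. For $h\in C^d((0,\infty))$ put
$$
[h]=\max_{0\le k\le d}\ \sup_{\lambda>0}\lambda^k|h^{(k)}(\lambda)| .
$$
This quantity does not change when $h$ is dilated.

\begin{lemma}\label{mik}
For every $s\in\bR$ we have $\|h(A)v\|_s\le N(d,p)[h]\,\|v\|_s$.
\end{lemma}

\begin{proof}
By \eqref{phi}, $|D^\beta a|\le N(d)|\xi|^{-|\beta|}a$ for $|\beta|\le d$. The
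derivative $D^\beta(h\circ a)$ is a sum of terms
$h^{(k)}(a)D^{\beta_1}a\cdots D^{\beta_k}a$ with $\sum_i\beta_i=\beta$. Each is
bounded by $N(d)[h]|\xi|^{-|\beta|}$. Mikhlin's theorem gives the case $s=0$,
and the general case follows because multipliers commute.
\end{proof}

The same computation shows that $(1+a)^s(1+|\xi|^2)^{-|s|}$ is a Mikhlin
multiplier. Hence the powers of $1+A$ are well defined on $\bigcup_rH^r_p$, and
$H_p^{|s|}\subset\Hp s\subset H_p^{-|s|}$. Lemma \ref{mik}, applied to
$1/(1+\lambda)$ and $\lambda/(1+\lambda)$, gives
\begin{equation}\label{graph}
\|v\|_{\gamma+2}\sim\|v\|_\gamma+\|Av\|_\gamma .
\end{equation}

Let $\cD=\{v\in\cS:\hat v\in C_c^\infty(\bR^d\setminus\{0\})\}$. This class is
dense in every classical space $H^n_p$, and $(1+A)^s$ maps it onto itself. So
it is dense in $\Hp s$. It is also dense in $B^{\phi,s}_{p,q}$, since
$1\le a_j\le N4^j$ gives $\|v\|_{B^{\phi,s}_{p,q}}\le N\|v\|_{H^n_p}$ for
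$n>|s|$.

\begin{lemma}\label{spaces}
(i) For $0<t\le T$,
\begin{equation}\label{res}
N^{-1}\|v\|_\gamma\le\|R_tv\|_{\gamma+2}
\le N\min\big(\|v\|_{\gamma+2},\,t^{-\alpha}\|v\|_\gamma\big).
\end{equation}

(ii) $X$ is a Banach space, the embeddings
$\Hp{\gamma+2}\subset X\subset\Hp\gamma$ are continuous, and $\cD$ is dense in
$X$. If $\alpha q<1$, then $X=\Hp\gamma$.

(iii) If $v\in L_p$ and $\hat v$ is supported in $\Omega_j$, then
$\|v\|_s\sim a_j^{s/2}\|v\|_{L_p}$, with constants depending on $s$ but not on
$j$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{mik} to $(1+t^\alpha\lambda)^{-1}$ and to
$$
\frac{1+t^\alpha\lambda}{1+\lambda}
=\frac1{1+\lambda}+t^\alpha\frac\lambda{1+\lambda},\qquad
\frac{1+\lambda}{1+t^\alpha\lambda}
=\frac1{1+t^\alpha\lambda}
+t^{-\alpha}\frac{t^\alpha\lambda}{1+t^\alpha\lambda}.
$$

(ii) Everything except density follows from \eqref{res} and Fatou's lemma. The
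operators $R_\varepsilon$ are uniformly bounded on $\Hp{\gamma+2}$, and as
$\varepsilon\downarrow0$ they tend to the identity on $\cD$. Hence they do so
on all of $\Hp{\gamma+2}$. For $v\in X$, dominated convergence now gives
$R_\varepsilon v\to v$ in $X$. Finally, $R_\varepsilon v$ lies in
$\Hp{\gamma+2}$, where $\cD$ is dense.

(iii) By \eqref{phi}, on $\Omega_j$ the ratio $(1+a)/a_j$ stays in a compact
interval of $(0,\infty)$ that does not depend on $j$. Choose
$w\in C_c^\infty((0,\infty))$ with $w(r)=r^{s/2}$ near this interval, and put
$h(\lambda)=w((1+\lambda)/a_j)$. Then $[h]\le[w]$ and
$(1+A)^{s/2}v=a_j^{s/2}h(A)v$. This gives the upper bound. For the lower bound,
apply the upper bound with $-s$ to $(1+A)^{s/2}v$.
\end{proof}

Let $E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$ and
$e_\lambda(t)=E_\alpha(-\lambda t^\alpha)$ for $\lambda>0$, $t\ge0$. Termwise
integration gives
\begin{equation}\label{ml}
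e_\lambda+\lambda I^\alpha e_\lambda=1 .
\end{equation}
We also use the classical formula
\begin{equation}\label{mlint}
E_\alpha(-r)=\frac{\sin\alpha\pi}{\alpha\pi}\int_0^\infty
\frac{\exp(-(\rho r)^{1/\alpha})}{\rho^2+2\rho\cos\alpha\pi+1}\,d\rho,
\qquad r\ge0 .
\end{equation}
This is the spectral representation of $E_\alpha(-t^\alpha)$ in \cite{Ma},
with the $\alpha$-th power of the spectral variable taken as $\rho$.

\begin{lemma}\label{mlemma}
(i) The function $\kappa_\lambda=-e_\lambda'$ is a probability density on
$(0,\infty)$, and
$$
\int_0^\infty e^{-i\tau t}\kappa_\lambda(t)\,dt
=m(\tau,\lambda):=\frac{\lambda}{(i\tau)^\alpha+\lambda},\qquad\tau\in\bR .
$$

(ii) The function $h_\alpha(r)=(1+r)E_\alpha(-r)$ satisfies
$[h_\alpha]<\infty$.
\end{lemma}

\begin{proof}
(i) By \eqref{mlint}, $e_\lambda$ decreases from $1$ to $0$. By \eqref{ml}, its
Laplace transform is $z^{\alpha-1}/(z^\alpha+\lambda)$ for
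$\operatorname{Re}z>0$. So the Laplace transform of $\kappa_\lambda$ is
$\lambda/(z^\alpha+\lambda)$. Let $z\to i\tau$.

(ii) The denominator in \eqref{mlint} is at least
$(1-|\cos\alpha\pi|)(1+\rho^2)$. Differentiating under the integral sign, we
get for $k\le d$
$$
r^k\Big|\frac{d^k}{dr^k}E_\alpha(-r)\Big|
\le N\int_0^\infty\frac{\exp(-(\rho r)^{1/\alpha}/2)}{1+\rho^2}\,d\rho
\le N\min(1,r^{-1}).
$$
The claim follows from Leibniz's rule.
\end{proof}

For an open interval $J$, let $\cT(J)$ be the linear span of the functions
$\eta(t)v(x)$ with $\eta\in C_c^\infty(J)$ and $v\in\cD$. The class
$\cT((0,T))$ is dense in $\HH\gamma$. For a bounded function
$S(\tau,\lambda)$, let $S(D_t,A)$ be the multiplier on $L_2(\bR^{d+1})$ with
symbol $S(\tau,a(\xi))$.

\begin{lemma}\label{formula}
Let $u_0\in\cD$ and $f\in\cT((0,T))$. With $\lambda=a(\xi)$, and with $*$
denoting convolution over $(0,t)$, define $\cG f$ by
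$$
\widehat{\cG f}(\cdot,\xi)
=I^\alpha\big(e_\lambda*\partial_t\hat f(\cdot,\xi)\big).
$$
Then $u=E_\alpha(-t^\alpha A)u_0+\cG f$ belongs to $C_p^{\alpha,\infty}$ and
satisfies \eqref{eq}. Moreover, $A\cG f=m(D_t,A)f$ for $t>0$.
\end{lemma}

\begin{proof}
The function $E_\alpha$ is entire, and $\hat u(t,\cdot)$ is supported in a
fixed compact subset of $\bR^d\setminus\{0\}$. Hence $u,Au\in C([0,T];\cS)$. By
\eqref{ml},
$$
\hat u+\lambda I^\alpha\hat u
=\hat u_0+I^\alpha(1*\partial_t\hat f)=\hat u_0+I^\alpha\hat f .
$$
Thus $u=u_0+I^\alpha(f-Au)$, and \eqref{caputo} gives the first assertion. By
\eqref{ml} and integration by parts,
$\lambda\widehat{\cG f}=(1-e_\lambda)*\partial_t\hat f=\kappa_\lambda*\hat f$.
The second assertion now follows from Lemma \ref{mlemma}(i).
\end{proof}

\section{Key estimate: the \texorpdfstring{$L_q(L_p)$}{Lq(Lp)}-bound}

In this section $\|\cdot\|$ is the norm of $L_q(\bR;L_p)$. Let $P$ be the
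multiplier with symbol $1_{\tau>0}$, so that $P=\frac12(1+iH)$, where $H$ is
the Hilbert transform in $t$. We use the classical bound
\begin{equation}\label{riesz}
\|Pf\|\le N(p,q)\|f\|,\qquad f\in\cT(\bR).
\end{equation}
For $p=q$ this is M.~Riesz's theorem combined with Fubini's theorem. For
general $q$ see \cite{BCP} or \cite[Theorem 5.1.1]{HNVW}.

\begin{lemma}\label{stair}
Let $g\in C^d((0,\infty))$ be supported in $[1/2,2]$, let $(\tau_j)_{j\in\bZ}$
be any real numbers, and put
$$
S(\tau,\lambda)=\sum_{j\in\bZ}1_{\tau>\tau_j}\,g(2^{-j}\lambda).
$$
Then $\|S(D_t,A)f\|\le N(d,p,q)[g]\,\|f\|$ for all $f\in\cT(\bR)$.
\end{lemma}

\begin{proof}
After splitting $S$ into three sums, we may let all indices run through a
single residue class modulo $3$. Fix $\zeta\in C_c^\infty((1/4,4))$ with
$\zeta=1$ on $[1/2,2]$. For indices in this class,
\begin{equation}\label{orth}
g(2^{-j}\lambda)\zeta(2^{-k}\lambda)=\delta_{jk}\,g(2^{-j}\lambda).
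\end{equation}
Define
$$
U_t(\lambda)=\sum_je^{i\tau_jt}g(2^{-j}\lambda),\qquad
V_t(\lambda)=\sum_ke^{-i\tau_kt}\zeta(2^{-k}\lambda).
$$
Each $\lambda$ lies in the supports of at most two terms of each sum. So
$[U_t]\le2[g]$ and $[V_t]\le2[\zeta]$ for every $t$. Let $(Uf)(t)=U_t(A)f(t)$
and $(Vf)(t)=V_t(A)f(t)$. Applying Lemma \ref{mik} for each $t$, we see that
$U$ and $V$ have norms at most $N(d,p)[g]$ and $N(d,p)$ on $L_q(\bR;L_p)$.

For $f\in\cT(\bR)$ only finitely many terms contribute below, and
$Vf\in\cT(\bR)$. Functions of $A$ commute with $P$ and with multiplication by
functions of $t$. Hence, by \eqref{orth},
\begin{align*}
UPVf&=\sum_{j,k}e^{i\tau_jt}Pe^{-i\tau_kt}g(2^{-j}A)\zeta(2^{-k}A)f\\
&=\sum_je^{i\tau_jt}Pe^{-i\tau_jt}g(2^{-j}A)f=S(D_t,A)f,
\end{align*}
because $e^{i\tau_jt}Pe^{-i\tau_jt}$ has symbol $1_{\tau>\tau_j}$. It remains
to use \eqref{riesz}.
\end{proof}

\begin{theorem}\label{key}
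For all $f\in\cT(\bR)$ we have $\|m(D_t,A)f\|\le N_0(\alpha,d,p,q)\|f\|$.
\end{theorem}

\begin{proof}
Fix a smooth $\chi$ supported in $[1/2,2]$ with
$\sum_{j\in\bZ}\chi(2^{-j}\lambda)=1$ for $\lambda>0$. For real $\sigma\ne0$
put
$$
g_\sigma(\lambda)=\chi(\lambda)\,\partial_\sigma m(\sigma,\lambda)
=-\chi(\lambda)\,
\frac{\alpha\lambda(i\sigma)^\alpha}{\sigma\,((i\sigma)^\alpha+\lambda)^2}.
$$
Since $\operatorname{Re}(i\sigma)^\alpha\ge0$, we have
$|(i\sigma)^\alpha+\lambda|\ge\max(|\sigma|^\alpha,\lambda)$. Therefore
$$
[g_\sigma]\le N(\alpha,d)\frac{|\sigma|^{\alpha-1}}{(1+|\sigma|^\alpha)^2},
\qquad\int_\bR[g_\sigma]\,d\sigma\le N(\alpha,d).
$$
The function $m(\cdot,\lambda)$ is absolutely continuous and vanishes at
$-\infty$. Also $m(\tau,\lambda)=m(2^{-j/\alpha}\tau,2^{-j}\lambda)$. Thus
$$
\chi(2^{-j}\lambda)\,m(\tau,\lambda)
=\int_{-\infty}^{2^{-j/\alpha}\tau}g_\sigma(2^{-j}\lambda)\,d\sigma .
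$$
Summing over $j$, we obtain
$$
m=\int_\bR S_\sigma\,d\sigma,\qquad
S_\sigma(\tau,\lambda)
=\sum_{j\in\bZ}1_{\tau>2^{j/\alpha}\sigma}\,g_\sigma(2^{-j}\lambda).
$$
Note that $|S_\sigma|\le2[g_\sigma]$. For $w\in C_c^\infty(\bR^{d+1})$, the
theorems of Plancherel and Fubini, followed by Lemma \ref{stair}, give
\begin{align*}
|(m(D_t,A)f,w)_{L_2}|&\le\int_\bR|(S_\sigma(D_t,A)f,w)_{L_2}|\,d\sigma\\
&\le N(d,p,q)\,\|f\|\,\|w\|_{L_{q'}(\bR;L_{p'})}\int_\bR[g_\sigma]\,d\sigma,
\end{align*}
where $p',q'$ are the conjugate exponents. The theorem follows by duality.
\end{proof}

\section{Homogeneous equation}

\begin{lemma}\label{trace}
(i) For $v\in\cD$ we have
$\|E_\alpha(-t^\alpha A)v\|_{\HH{\gamma+2}}\le N\|v\|_X$.

(ii) For $u\in C_p^{\alpha,\infty}$ we have $\|u(0)\|_X\le N\|u\|_{\Hsol}$.
\end{lemma}

\begin{proof}
(i) Write $E_\alpha(-t^\alpha A)=h_\alpha(t^\alpha A)R_t$, and use Lemmas
\ref{mik} and \ref{mlemma}(ii).

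(ii) Put $g=\partial_t^\alpha u$. By \eqref{caputo},
$u(0)=u(t)-I^\alpha g(t)$. So \eqref{res} gives
$$
\|R_tu(0)\|_{\gamma+2}
\le N\|u(t)\|_{\gamma+2}+N\int_0^1(1-s)^{\alpha-1}\|g(st)\|_\gamma\,ds .
$$
Take the $L_q((0,T))$-norm in $t$. By Minkowski's inequality, the last term
contributes at most
$N\|g\|_{\HH\gamma}\int_0^1(1-s)^{\alpha-1}s^{-1/q}\,ds$, and this integral is
finite.
\end{proof}

\begin{lemma}\label{besov}
Let Assumption \ref{ass} hold, and let $B$ be as in Theorem \ref{mainB}. If
$\alpha q>1$, then $B\subset X$ continuously. If $\alpha q\le1$, then
$B\not\subset X$.
\end{lemma}

\begin{proof}
Put $\theta=1/(\alpha q)$. Since $a_j\sim\phi(4^j)$, Assumption \ref{ass} gives
\begin{equation}\label{lac}
a_{j+k}\ge N^{-1}4^{k\delta_0}a_j,\qquad j,k\ge0 .
\end{equation}

Suppose first that $\theta<1$. For $v\in\cD$ let
$c_j=a_j^{\gamma/2+1-\theta}\|\Psi_j*v\|_{L_p}$, so that
$\|v\|_B^q=\sum_jc_j^q$. Let $\omega(r)=\min(r^\theta,r^{\theta-1})$. By
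\eqref{res} and Lemma \ref{spaces}(iii),
$$
t^{1/q}\|R_tv\|_{\gamma+2}
\le Nt^{1/q}\sum_ja_j^{\gamma/2}\min(a_j,t^{-\alpha})\|\Psi_j*v\|_{L_p}
=N\sum_jc_j\,\omega(t^\alpha a_j).
$$
By \eqref{lac}, the number of indices $j$ with $a_j\in[r,2r]$ is bounded
uniformly in $r$. Hence $\sum_j\omega(t^\alpha a_j)\le N$, and H\"older's
inequality yields
$$
\|v\|_X^q\le N\sum_jc_j^q\int_0^\infty\omega(t^\alpha a_j)\,\frac{dt}t
=N\|v\|_B^q .
$$
The embedding follows by density.

Now let $\theta\ge1$, and suppose that $B\subset X$. Both spaces embed
continuously in $\cS'$, so the closed graph theorem gives
$\|v\|_X\le N\|v\|_B$. Take $j\ge1$ and a nonzero $v\in\cD$ with $\hat v$
supported in $\Omega_j$. By \eqref{phi} and Lemma \ref{spaces}(iii),
$\|v\|_B\le Na_j^{1-\theta}\|v\|_\gamma$. On the other hand,
$v=R_tv+t^\alpha AR_tv$, so Lemma \ref{spaces}(iii) and \eqref{graph} give
$$
\|v\|_\gamma\le N(a_j^{-1}+t^\alpha)\|R_tv\|_{\gamma+2}.
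$$
Thus $\|R_tv\|_{\gamma+2}\ge N^{-1}t^{-\alpha}\|v\|_\gamma$ for
$t\ge a_j^{-1/\alpha}$. By \eqref{lac}, $a_j\to\infty$, and for all large $j$
we obtain
$$
a_j^{(\theta-1)q}\int_{a_j^{-1/\alpha}}^Tt^{-\alpha q}\,dt\le N .
$$
This is impossible. If $\theta>1$ the first factor tends to infinity, and if
$\theta=1$ the integral does.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainB}}

\textbf{Step 1} (Necessity and uniqueness). Let $u_n$ be any defining sequence
of $u$ with $u_n(0)\to u_0$ in $\cS'$. Lemma \ref{trace}(ii), applied to
differences, shows that $u_n(0)$ is a Cauchy sequence in $X$. Hence $u_0\in X$,
and $u_n(0)\to u_0$ in $\Hp\gamma$. If $u$ is a solution, we may therefore pass
to the limit in \eqref{caputo} and get $u=u_0+I^\alpha(f-Au)$ in $\HH\gamma$.

The difference $w$ of two solutions thus satisfies $w=-I^\alpha Aw$. Fix $j$
and put $y(t)=\|\Psi_j*w(t)\|_\gamma$. By \eqref{graph} and Lemma
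\ref{spaces}(iii), $y\le KI^\alpha y$ for some constant $K=K(j)$. Iterating,
we get $y\le K^kI^{k\alpha}y$, and so
$$
\|y\|_{L_q((0,T))}
\le\frac{(KT^\alpha)^k}{\Gamma(k\alpha+1)}\|y\|_{L_q((0,T))}\to0
\quad\text{as }k\to\infty .
$$
Since $j$ is arbitrary, $w=0$.

\textbf{Step 2} (Smooth data). Let $u_0\in\cD$ and $f\in\cT((0,T))$, and take
$u$ from Lemma \ref{formula}. Theorem \ref{key}, applied to
$(1+A)^{\gamma/2}f$, gives
$$
\|A\cG f\|_{\HH\gamma}\le N_0\|f\|_{\HH\gamma}.
$$
This is \eqref{est0}. Since $\cG f=I^\alpha(f-A\cG f)$, we also have
$\|\cG f\|_{\HH\gamma}\le N\|f\|_{\HH\gamma}$. These two bounds, \eqref{graph}
and Lemma \ref{trace}(i) estimate $\|u\|_{\HH{\gamma+2}}$ by the right-hand
side of \eqref{est}. As $\partial_t^\alpha u=f-Au$, we obtain \eqref{est}.

\textbf{Step 3} (General data). Let $u_0\in X$ and $f\in\HH\gamma$. Choose
$u_{0,n}\in\cD$ and $f_n\in\cT((0,T))$ with $u_{0,n}\to u_0$ in $X$ and
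$f_n\to f$ in $\HH\gamma$. If $u_0=0$, take $u_{0,n}=0$. Let $u_n$ be the
solutions from Step 2. They depend linearly on the data, so by \eqref{est} they
converge in $\HH{\gamma+2}$ to some $u$. Then
$\partial_t^\alpha u_n=f_n-Au_n\to f-Au$ in $\HH\gamma$. Thus $u$ is a solution
with defining sequence $u_n$, and \eqref{est} and \eqref{est0} pass to the
limit. This proves Theorem \ref{main}.

\textbf{Step 4} (Besov data). Let $\alpha q>1$ and $u_0\in B$. Choose
$u_{0,n}\in\cD$ converging to $u_0$ in $B$. By Lemma \ref{besov}, they also
converge in $X$, and $\|u_0\|_X\le N\|u_0\|_B$. Step 3 with this sequence,
together with Step 1, proves Theorem \ref{mainB}(i). If $\alpha q\le1$, Lemma
\ref{besov} provides $u_0\in B\setminus X$. By Step 1, no defining sequence has
initial values converging to $u_0$. This proves Theorem \ref{mainB}(ii). \qed

\end{document}
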